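# A short proof that connected sums lower the Weyl energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malchiodi and Malizia proved that the connected sum of two closed oriented Riemannian four-manifolds carries a metric whose Weyl energy is strictly less than the sum of the two original energies. The hypotheses are that neither summand is locally conformally flat, and that they are not both self-dual or both anti-self-dual. We give a short, elementary proof. On the neck we add the two metric perturbations, written in geodesic normal coordinates, instead of interpolating between them. The change in energy is then a cross term, which one application of the divergence theorem evaluates.

## 1. Introduction

The Weyl energy of a closed Riemannian four-manifold $(M,g)$ is
$$
\mathcal W(g)=\int_M |W_g|^2\,dV_g,
$$
where $W_g$ is the Weyl tensor, normed as a $(0,4)$-tensor. If $M$ is oriented, then $W=W^++W^-$. The metric is *self-dual* if $W^-\equiv0$, *anti-self-dual* if $W^+\equiv 0$, and *locally conformally flat* if $W\equiv0$.

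**Theorem 1** (Malchiodi–Malizia [MM1]). *Let $(M_1,g_1)$ and $(M_2,g_2)$ be closed, connected, oriented Riemannian four-manifolds. Suppose that neither is locally conformally flat, and that they are not both self-dual or both anti-self-dual. Then $M_1\# M_2$ carries a smooth metric $g$ with*
$$
\mathcal W(g)<\mathcal W(g_1)+\mathcal W(g_2).
$$

### Previous results

Kobayashi [K] proved that the infimum of $\mathcal W$ is subadditive under connected sums. Theorem 1 is a strict version of this. It is analogous to the inequality of Bauer and Kuwert [BK] for the Willmore energy.

To my knowledge, the only previous proof is that of [MM1], which follows the strategy of [BK]. It passes to conformal normal coordinates and solves a biharmonic boundary value problem on an annulus by spherical harmonics. It then shows that the solution is transverse and traceless, and evaluates the boundary terms in the second variation of $\mathcal W$. Three parameters are chosen in turn, and the resulting $W^{2,\infty}$ metric is smoothed. The sequel [MM2] recalls this proof and treats a complementary case, in which one summand is locally conformally flat.

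### What is new

The contribution of this note is a direct proof of the following expansion. Theorem 1 follows from it by linear algebra. We sum over repeated coordinate indices and write $\langle A,B\rangle=A_{ijkl}B_{ijkl}$. The index $a\in\{1,2\}$ labels the summands.

**Theorem 2.** *Let $(M_a,g_a)$ be closed, connected, oriented Riemannian four-manifolds, and let $p_a\in M_a$. Choose geodesic normal coordinates that are positively oriented at $p_1$ and negatively oriented at $p_2$. Let $A_a$ be the tensor on $\mathbb R^4$ representing $W_{g_a}(p_a)$ in these coordinates.*

*For $0<9r<\rho$ with $\rho$ small enough, there is a smooth metric $g$ on $M_1\#M_2$, equal to $g_a$ outside the ball of radius $\rho$ about $p_a$, such that*
$$
\mathcal W(g)=\mathcal W(g_1)+\mathcal W(g_2)-\frac{2\pi^2}{3}\,r^2\rho^2\,\langle A_1,A_2\rangle+O(r^4+\rho^5).
$$

Here and below, all constants are independent of $r$ and $\rho$.

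The metric on the neck is conformal to $\delta+h_1+h_2\circ\iota$. In this formula $\delta$ is the Euclidean metric, $h_a$ is $g_a-\delta$ cut off near the origin, and $\iota$ is an inversion. Each perturbation is cut off at the end of the neck where it is negligible, so there is no interpolation to optimize. The energies of the two separate perturbations cancel against those of $g_1$ and $g_2$ by conformal invariance, and never have to be computed.

The proof solves no differential equation. It needs no conformal normal coordinates, transverse-traceless gauge, Bach tensor or smoothing argument.

### Credit for ideas

Flattening a metric near a point at small cost in energy goes back to [K]. Adding cut-off perturbations on a conformal neck is familiar from gauge theory [DK, §7.2]. Gaining energy from a suitably rotated curvature interaction is an idea of Taubes [T1, T2], and also underlies [BK]. The pairing of the two Weyl tensors appears in [GV] and [MM1]. The choice of frames in Section 4 is the one made in [MM1].

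## 2. Standard facts

We use four textbook facts; see [B, Chapter 1], and [AHS, §1] for (F4). Metrics in coordinates are regarded as fields of symmetric matrices.

**(F1)** In dimension four, the measure $|W_g|^2dV_g$ depends only on the conformal class of $g$.

**(F2)** In geodesic normal coordinates, $g(0)=\delta$, $\partial g(0)=0$, and $g(x)x=x$ (the Gauss lemma).

**(F3)** At a point where $u=0$ and $\partial u=0$, the curvature tensor of $\delta+u$ is
$$
\tfrac12\big(\partial_j\partial_k u_{il}+\partial_i\partial_l u_{jk}-\partial_i\partial_k u_{jl}-\partial_j\partial_l u_{ik}\big).
$$
The Weyl tensor is its orthogonal projection onto the space of *algebraic Weyl tensors*. These are the tensors with the curvature symmetries and all traces zero.

**(F4)** An algebraic Weyl tensor $A$ on oriented $\mathbb R^4$ acts on $\Lambda^2=\Lambda^+\oplus\Lambda^-$ as $A^+\oplus A^-$. The blocks $A^\pm$ are symmetric trace-free $3\times3$ matrices, and
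$$
\langle A,B\rangle=4\operatorname{tr}(A^+B^+)+4\operatorname{tr}(A^-B^-).
$$
Reversing the orientation exchanges $\Lambda^+$ and $\Lambda^-$. The homomorphism $SO(4)\to SO(\Lambda^+)\times SO(\Lambda^-)$ is onto.

For an arbitrary symmetric matrix field $u$, let $Lu$ denote the projection of the expression in (F3) onto the algebraic Weyl tensors. Thus $Lu$ is linear in $\partial^2u$, with constant coefficients. When that expression is paired with an algebraic Weyl tensor $A$, its four terms contribute equally, so
$$
\langle A,Lu\rangle=-2A_{ijkl}\,\partial_i\partial_k u_{jl}. \tag{1}
$$

Define the energy density $e(u)$ by
$$
|W_{\delta+u}|^2\,dV_{\delta+u}=e(u)\,dx .
$$
It is a smooth function of the pointwise values of $(u,\partial u,\partial^2u)$. By (F3), it equals $|Lu|^2$ when the first two arguments vanish. The mean value theorem therefore gives
$$
e(u)=|Lu|^2+O(|u|+|\partial u|), \tag{2}
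$$
uniformly as long as $|u|\le\frac12$ and $\partial u$, $\partial^2u$ stay bounded.

## 3. Proof of Theorem 2

Write $B_s=\{|x|<s\}$ in either chart, and set
$$
\varepsilon=\sqrt{r\rho},\qquad \iota(x)=\frac{\varepsilon^2x}{|x|^2},\qquad N=\{r<|x|<\rho\},\qquad N_+=\{\varepsilon<|x|<\rho\}.
$$
Note that $3r<\varepsilon<\rho/3$. The inversion $\iota$ is an involution of $N$. It fixes the sphere $|x|=\varepsilon$ pointwise and exchanges $N_+$ with the inner half of $N$. With $\nu=x/|x|$, its differential is
$$
d\iota=\frac{\varepsilon^2}{|x|^2}\,P,\qquad P=I-2\nu\nu^T. \tag{3}
$$

For a function or matrix field $u$ on $N$, write $u^*=u\circ\iota$, composing entry by entry. Suppose $u$ is a symmetric matrix field with $u(x)x=0$. Then $u^*\nu=0$, so $Pu^*P=u^*$. Hence
$$
\iota^*(\delta+u)=\frac{\varepsilon^4}{|x|^4}\,(\delta+u^*). \tag{4}
$$

### Step 1. The metric

Fix a smooth function $\chi$ with $\chi=0$ on $[0,2]$ and $\chi=1$ on $[3,\infty)$. On $B_\rho$ put
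$$
h_a(x)=\chi(|x|/r)\,\big(g_a(x)-\delta\big).
$$
The $m$-th derivatives of $\chi(|x|/r)$ are $O(|x|^{-m})$. So (F2) gives
$$
h_a(x)x=0,\qquad |\partial^mh_a|\le C|x|^{2-m}\quad(m=0,1,2). \tag{5}
$$

Let $U_a=M_a\setminus\overline{B_r}$. Glue $U_1$ to $U_2$ by identifying $x\in N\subset U_1$ with $\iota(x)\in N\subset U_2$. Both $\iota$ and the second chart reverse orientation, so the gluing map preserves it. The result is therefore the oriented connected sum $M_1\#M_2$.

Define
$$
G_1=\delta+h_1+h_2^*\quad\text{on }N\subset U_1,\qquad G_2=\delta+h_2+h_1^*\quad\text{on }N\subset U_2 .
$$
These are $\delta+O(\rho^2)$, hence positive definite for small $\rho$. For $|x|\ge\rho/2$ we have $|\iota(x)|\le 2r$, so $h_1^*=h_2^*=0$ and $G_a=g_a$. Thus $G_a$ extends by $g_a$ to a smooth metric on $U_a$.

By (4), $\iota^*G_2$ is conformal to $G_1$ on $N$. Take a partition of unity $\phi_1,\phi_2$ subordinate to $U_1,U_2$, and set
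$$
g=\phi_1G_1+\phi_2G_2 .
$$
This is a smooth metric on $M_1\#M_2$. It is conformal to $G_a$ on $U_a$, and equal to $g_a$ on $M_a\setminus B_\rho$.

### Step 2. Only the cross term survives

Let $E$ be the sum of the Weyl energies of $g_1$ on $M_1\setminus B_\rho$ and of $g_2$ on $M_2\setminus B_\rho$. The sphere $|x|=\varepsilon$ cuts $M_1\#M_2$ into the two pieces $M_a\setminus B_\varepsilon$. By (F1),
$$
\mathcal W(g)=E+\int_{N_+}\big[e(h_1+h_2^*)+e(h_2+h_1^*)\big]\,dx. \tag{6}
$$

We write the original energies in the same form. By (2) and (5), the densities $e(g_a-\delta)$ and $e(h_a)$ are uniformly bounded. They agree outside $B_{3r}$, so
$$
\int_{B_\rho}e(g_a-\delta)\,dx=\int_Ne(h_a)\,dx+O(r^4).
$$
By (4) and (F1), the integral of $e(h_a)$ over the inner half of $N$ equals the integral of $e(h_a^*)$ over $N_+$. Therefore
$$
\mathcal W(g_1)+\mathcal W(g_2)=E+\int_{N_+}\big[e(h_1)+e(h_1^*)+e(h_2)+e(h_2^*)\big]\,dx+O(r^4). \tag{7}
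$$

On $N_+$ we have $|\iota(x)|\le|x|$, $|\partial\iota|\le C$ and $|\partial^2\iota|\le C/|x|$. By the chain rule, $h_a^*$ also satisfies the bounds (5) there. So (2) lets us replace each density $e(u)$ in (6) and (7) by $|Lu|^2+O(\rho)$. The volume of $N_+$ is $O(\rho^4)$. Subtracting (7) from (6) and expanding the squares gives
$$
\mathcal W(g)-\mathcal W(g_1)-\mathcal W(g_2)=2\int_{N_+}\big[\langle Lh_1,Lh_2^*\rangle+\langle Lh_2,Lh_1^*\rangle\big]\,dx+O(r^4+\rho^5).
$$

On $N_+$ we have $h_a=g_a-\delta$, so $Lh_a=A_a+O(\rho)$ by (F2) and (F3). Since $Lh_a^*$ is uniformly bounded there,
$$
\mathcal W(g)-\mathcal W(g_1)-\mathcal W(g_2)=2\int_{N_+}\big[\langle A_1,Lh_2^*\rangle+\langle A_2,Lh_1^*\rangle\big]\,dx+O(r^4+\rho^5). \tag{8}
$$

### Step 3. The cross term is a divergence

Fix $j,l$, and put $f=(h_2)_{jl}$ and $q_{mn}=\partial_m\partial_n(g_2)_{jl}(0)$. The cutoff equals $1$ near the sphere $|x|=\varepsilon$. On that sphere, (3) and Taylor's formula give
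$$
\partial_kf^*=(\delta_{km}-2\nu_k\nu_m)\,\partial_mf=\varepsilon\,(\delta_{km}-2\nu_k\nu_m)\,q_{mn}\nu_n+O(\varepsilon^2).
$$
By rotational symmetry and $|S^3|=2\pi^2$,
$$
\int_{S^3}\nu_i\nu_n=\frac{\pi^2}{2}\delta_{in},\qquad 
\int_{S^3}\nu_i\nu_k\nu_m\nu_n=\frac{\pi^2}{12}\big(\delta_{ik}\delta_{mn}+\delta_{im}\delta_{kn}+\delta_{in}\delta_{km}\big).
$$
The function $f^*$ vanishes near $|x|=\rho$, and the outward normal of $N_+$ along $|x|=\varepsilon$ is $-\nu$. The divergence theorem gives
$$
\begin{aligned}
\int_{N_+}\partial_i\partial_kf^*\,dx&=-\int_{|x|=\varepsilon}\nu_i\,\partial_kf^*\,d\sigma\\
&=-\varepsilon^4\Big[\frac{\pi^2}{2}q_{ik}-\frac{\pi^2}{6}\big(\delta_{ik}q_{mm}+2q_{ik}\big)\Big]+O(\varepsilon^5)\\
&=-\frac{\pi^2}{6}\,\varepsilon^4\big(q_{ik}-\delta_{ik}q_{mm}\big)+O(\varepsilon^5).
\end{aligned}
$$

Multiply by $-2(A_1)_{ijkl}$ and sum over $i,j,k,l$. The term containing $\delta_{ik}$ drops out because $A_1$ is trace-free. Using (1) first for $h_2^*$, and then for $g_2-\delta$ at the origin, we get
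$$
\begin{aligned}
\int_{N_+}\langle A_1,Lh_2^*\rangle\,dx&=\frac{\pi^2}{3}\,\varepsilon^4\,(A_1)_{ijkl}\,\partial_i\partial_k(g_2)_{jl}(0)+O(\varepsilon^5)\\
&=-\frac{\pi^2}{6}\,\varepsilon^4\,\langle A_1,A_2\rangle+O(\varepsilon^5).
\end{aligned}
$$
The same holds with $1$ and $2$ exchanged. Since $\varepsilon^4=r^2\rho^2$ and $\varepsilon<\rho$, substituting in (8) proves Theorem 2. $\qquad\blacksquare$

## 4. Proof of Theorem 1

For each $a$, consider the set of signs $\pm$ for which $W^\pm_{g_a}\not\equiv0$. The hypotheses say that these two sets are nonempty and are not the same one-element set. So we can pick opposite signs from them. After exchanging the names of the manifolds if necessary, there are points $p_1,p_2$ with
$$
W^+_{g_1}(p_1)\ne0,\qquad W^-_{g_2}(p_2)\neq0 .
$$
Choose coordinates as in Theorem 2. The second chart reverses orientation, so $A_1^+\ne0$ and $A_2^+\neq0$.

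Fix orthonormal bases of $\Lambda^+$ and $\Lambda^-$. By (F4), we can rotate each chart by an element of $SO(4)$ so that all four matrices $A_a^\pm$ are diagonal, with nonincreasing diagonal entries.

If $\alpha_1\ge\alpha_2\ge\alpha_3$ and $\beta_1\ge\beta_2\ge\beta_3$ both have sum zero, then
$$
3\sum_i\alpha_i\beta_i=\sum_{i<j}(\alpha_i-\alpha_j)(\beta_i-\beta_j)\ \ge\ (\alpha_1-\alpha_3)(\beta_1-\beta_3)\ \ge\ 0 .
$$
The last inequality is strict when neither triple is zero. Hence $\operatorname{tr}(A_1^+A_2^+)>0$ and $\operatorname{tr}(A_1^-A_2^-)\ge0$, so $\langle A_1,A_2\rangle>0$.

Apply Theorem 2 with $r=\rho^{5/4}$, which satisfies $9r<\rho$ for small $\rho$. It gives
$$
\mathcal W(g)-\mathcal W(g_1)-\mathcal W(g_2)=-\frac{2\pi^2}{3}\langle A_1,A_2\rangle\,\rho^{9/2}+O(\rho^5).
$$
This is negative for all sufficiently small $\rho$. $\qquad\blacksquare$

**Remark.** The coefficient in Theorem 2 agrees with the energy balance in [MM1, §5]. In the notation of that paper, the interaction term is $-\frac49\pi^2a^4\lambda^2$ times a pairing equal to $\frac32\langle A_1,A_2\rangle$, and $a^2\lambda$ corresponds to our $r\rho$. That expansion also contains a term $Ca^4$, which has to be dominated by taking $\lambda$ large. Here it corresponds to the cutoff error $O(r^4)$.
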